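\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

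\begin{document}

\title[Critical points, parametrized TC and unit tangent bundles]{Sharp critical point inequalities for parametrized topological complexity and the unit tangent bundles of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mescher and Stegemeyer bounded the sequential parametrized topological complexity (TC) of a fibration in terms of the critical sets of functions with vertically proportional gradients, and used this to compute it for the unit tangent bundles of $(4m-1)$-spheres. We prove their inequality without any compatibility between the function and the fibers, show that in this form it is attained for every smooth bundle of closed manifolds, and refine it by means of invariant covers. We then determine the sequential parametrized TC of the unit tangent bundle of every closed connected manifold. The answer depends on the stable class of the antipodal map of the tangent bundle and on the Euler characteristic and signature modulo four. This settles the case of $(4m+2)$-spheres left open by Minowa and answers a question of Farber and Paul.
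\end{abstract}

\maketitle

\section*{Introduction}

Lusternik-Schnirelmann theory compares the critical sets of a function with open covers of its domain. M. Farber brought this method to topological robotics in \cite[Theorem 4.32]{Farber}, where the topological complexity of a closed manifold $M$ is estimated by means of Morse-Bott functions on $M\times M$. This article concerns the parametrized version of that invariant, which is due to D. Cohen, M. Farber and S. Weinberger \cite{CFW} and, in its sequential form, to M. Farber and A. Paul \cite{FP}.

Let $r\geq2$ and let $p\colon E\to B$ be a Hurewicz fibration with path-connected fibers. Write $E^r_B$ for the space of $r$-tuples of points in a common fiber and $E^I_B$ for the space of paths which stay in one fiber. By \cite[Appendix]{CFWplane},
$$\Pi_r\colon E^I_B\to E^r_B,\qquad \Pi_r(c)=\big(c(0),c(\tfrac1{r-1}),\dots,c(1)\big),$$
is a fibration. Its continuous local sections are called \emph{motion planners}. The \emph{subspace complexity} $\TC_{r,p}(A)$ of $A\subset E^r_B$ is the least number of open sets with motion planners that cover $A$, and $\TC_r[p\colon E\to B]:=\TC_{r,p}(E^r_B)$. We use this unreduced normalization throughout, also when quoting other authors. If $B$ is a point, one obtains the sequential TC of the space $E$.\medskip

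S. Mescher and M. Stegemeyer \cite[Theorems 2.8, 5.13 and 6.5]{MS} bound the subspace complexity of a sublevel set by the sum of the complexities of the critical levels in it. They work with absolute neighborhood retracts and with deformations that preserve the fibers of $E^r_B\to B$. For a differentiable function they accordingly require a \emph{vertically proportional} gradient. This forces each critical point of the restriction to a fiber to be critical on all of $E^r_B$. Our first result removes these assumptions and gives a finer inequality when the deformation does preserve something. Condition (D), a substitute for the Palais-Smale condition, is recalled in section \ref{SecLS}.

\begin{theorem*}[Theorem \ref{ThmLS}]
Let $\varphi\colon E^r_B\to E^r_B$ be homotopic to the identity and let $F$ be a Lyapunov function for $\varphi$ which is bounded from below, such that $(\varphi,F)$ satisfies condition (D). Let $\lambda\in\RR$ and put $F^\lambda:=F^{-1}((-\infty,\lambda])$ and $K_\mu:=F^{-1}(\mu)\cap\Fix\varphi$.
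\begin{enumerate}[a)]
\item We have $\TC_{r,p}(F^\lambda)\leq\sum_{\mu\leq\lambda}\TC_{r,p}(K_\mu)$.
\item Assume that $E$ is metrizable and that $\mu_1<\dots<\mu_\ell$ are all the $\mu\leq\lambda$ with $K_\mu\neq\emptyset$. If $W_1,\dots,W_k$ is an open cover of $E^r_B$ with $\varphi(W_j)\subset W_j$ for all $j$, then
$$\TC_{r,p}(F^\lambda)\leq\sum_{s=2}^{k+\ell}\ \max_{i+j=s}\TC_{r,p}(K_{\mu_i}\cap\overline{W_j}).$$
\end{enumerate}
\end{theorem*}

For differentiable functions we obtain an inequality that is always attained.

\begin{theorem*}[Theorems \ref{ThmDiff} and \ref{ThmSharp}]
Assume that $E^r_B$ is a complete Riemannian manifold, possibly of infinite dimension. If $F\in C^1(E^r_B)$ is bounded from below and satisfies the Palais-Smale condition, then
$$\TC_{r,p}(F^\lambda)\leq\sum_{\mu\leq\lambda}\max\{\TC_{r,p}(C)\mid C\in\C_\mu(F)\}\qquad\forall\lambda\in\RR,$$
where $\C_\mu(F)$ is the set of components of the critical set at level $\mu$. If $p$ is a smooth bundle of closed manifolds, then some smooth $F$ has exactly $\TC_r[p\colon E\to B]$ critical values, each of which contributes $1$ to the sum.
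\end{theorem*}

The concluding application of \cite{MS} is the formula $\TC_r[U\Sp^{4m-1}\to\Sp^{4m-1}]=r+1$, where $UM$ denotes the unit tangent bundle of $M$. Other known results on these bundles are the following.
\begin{itemize}
\item Farber and Paul \cite[Section 5]{FPsphere}, extending \cite{FW}, obtain the value $r$ if $M$ is almost complex, and $r+1$ if $M$ has odd dimension and two independent vector fields. They ask whether only complex vector bundles can have the value $r$ for all $r$.
\item Y. Minowa \cite{Minowa} shows that $\TC_2[U\Sp^n\to\Sp^n]=3$ for $n\geq 3$ with $n\not\equiv2 \bmod 4$. For $n\equiv2\bmod4$ he proves that weak sectional category cannot decide between $2$ and $3$, and he leaves this case open apart from the lowest dimensions.
\item Bounds for circle bundles and $r=2$ are given in \cite[Section 3]{FPV}.
\end{itemize}

We compute the invariant for all closed manifolds and all $r$. Call a vector bundle $\xi$ \emph{stably symmetric} if the antipodal map of the sphere bundle $S(\xi\oplus\RR^{2N})$ is fiberwise homotopic to the identity for large $N$. This is the stable form of the homotopy-symmetry studied by I. M. James, see \cite{James}. Stably complex bundles of even rank have this property, and it implies that $\xi$ is orientable and of even rank. Let $\chi$ and $\sigma$ denote Euler characteristic and signature. We say that a closed connected $n$-manifold $M$ \emph{satisfies condition (S)} if
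\begin{center}
$TM$ is stably symmetric and, in case $4\mid n$, \ $\chi(M)\equiv\pm\sigma(M)\bmod4$ for one of the two signs.
\end{center}

\begin{theorem*}[Theorem \ref{ThmUM}]
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$. For all $r\geq2$,
$$\TC_r[UM\to M]=\begin{cases}r&\text{if $M$ satisfies condition (S)},\\ r+2&\text{if $n=2$ and $\chi(M)$ is odd},\\ r+1&\text{otherwise.}\end{cases}$$
In particular, $\TC_r[U\Sp^n\to\Sp^n]$ equals $r$ for $n\equiv2\bmod4$ and $r+1$ for all other $n\geq2$.
\end{theorem*}

Since $\Sp^{4m+2}$ is not almost complex for $m\geq2$ by \cite{BS}, the question of Farber and Paul has a negative answer.

The proof uses the stable cohomotopy Euler class of the vertical tangent bundle, which was introduced into this subject by M. C. Crabb \cite{Crabb}. The main step is to decide when this class vanishes on $UM$. We reduce this to the index of a pair of vector fields with finitely many singularities, which is known from the work of E. Thomas and of M. Atiyah and J. Dupont.\medskip

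Section \ref{SecSub} collects properties of subspace complexities, and section \ref{SecLS} contains the critical point inequalities. In section \ref{SecSphere} we derive upper and lower bounds for sphere bundles. The vertical Euler class of $UM$ is studied in section \ref{SecEuler}, and the computation is completed in section \ref{SecUM}.

\subsection*{Notation}
\begin{itemize}
\item $\Crit_\mu F$ is the set of critical points of $F$ with value $\mu$. A maximum over the empty set is $0$.
\item For a Euclidean vector bundle $\alpha$, we denote its sphere bundle, disk bundle and fiberwise one-point compactification by $S(\alpha)$, $D(\alpha)$ and $S^\alpha$. Pullbacks of bundles are often suppressed.
\item $V_2(\RR^n)$ and $V_2(\CC^n)$ are the Stiefel manifolds of orthonormal $2$-frames.
\item $\eta$ is the generator of the stable stem $\pi_1^s\cong\ZZ/2$.
\end{itemize}

\section{Subspace complexities of fibrations}\label{SecSub}

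\emph{In this section and the next, $\Pi\colon P\to Z$ is any Hurewicz fibration.}\medskip

\begin{definition}
For $A\subset Z$ let $\nu(A)\in\NN_0\cup\{\infty\}$ be the least number of open subsets of $Z$ which cover $A$ and over each of which $\Pi$ has a continuous section.
\end{definition}

For $\Pi=\Pi_r$ we get $\nu=\TC_{r,p}$. By definition, $\nu$ is monotone and subadditive, it vanishes only on $\emptyset$, and each $A$ has an open neighborhood $U$ with $\nu(U)=\nu(A)$. Part a) of the next lemma is a standard use of homotopy lifting. It is the reason why deformations need not preserve fibers.

\begin{lemma}\label{LemNu}
\begin{enumerate}[a)]
\item If $\varphi\colon Z\to Z$ is homotopic to the identity, then $\nu(\varphi^{-1}(A))\leq\nu(A)$ for all $A\subset Z$.
\item If $A_1,\dots,A_m$ have pairwise disjoint open neighborhoods, then $\nu(\bigcup_iA_i)=\max_i\nu(A_i)$.
\item If $Z$ is Hausdorff and $K\subset Z$ is compact, then $\nu(K)$ is the maximum of $\nu(C)$ over the connected components $C$ of $K$.
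\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $s$ be a section over an open set $U$. Then $s\circ\varphi$ lifts $\varphi$ on $\varphi^{-1}(U)$. Lifting a homotopy from $\varphi$ to the identity turns it into a section over $\varphi^{-1}(U)$.

b) Intersect a minimal cover of $A_i$ with the given neighborhood of $A_i$. For each $j$, the $j$-th members of these covers are disjoint, so their union admits a section.

c) We may assume that all $\nu(C)$ are finite. Choose open sets $U_C\supset C$ with $\nu(U_C)=\nu(C)$. In a compact Hausdorff space, a component is the intersection of the open and closed sets containing it. Hence $C$ lies in an open and closed subset of $K$ which is contained in $U_C$. Finitely many of these sets cover $K$. Taking differences, we write $K$ as a finite disjoint union of compact sets, each lying in some $U_C$. Now b) applies.
\end{proof}

The following lemma comes from the usual proof of the product inequality for category, see \cite{Fox}. The same device is used in \cite[Section 4]{FPsphere}.

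\begin{lemma}\label{LemTwo}
Let $Z$ be metrizable and let $V_1,\dots,V_\ell$ and $W_1,\dots,W_k$ be two families of open sets, both of which cover $A\subset Z$. Then
$$\nu(A)\leq\sum_{s=2}^{k+\ell}\ \max_{i+j=s}\nu(V_i\cap W_j).$$
\end{lemma}
\begin{proof}
Let $A_{ij}$ be the set of those $z\in A$ for which $i$ is minimal with $z\in V_i$ and $j$ is minimal with $z\in W_j$. If $(i',j')\neq(i,j)$ and $i'+j'=i+j$, then $i'>i$ or $j'>j$. So $A_{i'j'}$ misses the open neighborhood $V_i\cap W_j$ of $A_{ij}$. For fixed $s$, the non-empty $A_{ij}$ with $i+j=s$ therefore have disjoint open neighborhoods: take the points which are strictly closer to one of these sets than to all the others. The claim follows from Lemma \ref{LemNu}.b) and subadditivity.
\end{proof}

\section{Lusternik-Schnirelmann inequalities for arbitrary deformations}\label{SecLS}

The arguments for the inequalities of this section follow the classical pattern, as in \cite{Palais} and \cite{RS}. Related inequalities for other invariants appear in \cite{CP} and, for Morse-Bott functions, in \cite{MMP}.

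Let $\varphi\colon Z\to Z$ be continuous. A \emph{Lyapunov function} for $\varphi$ is a continuous $F\colon Z\to\RR$ with $F\circ\varphi\leq F$. Following Y. Rudyak and F. Schlenk \cite{RS}, the pair $(\varphi,F)$ satisfies \emph{condition (D)} if
\begin{itemize}
\item $F(\varphi(z))<F(z)$ for all $z\notin\Fix\varphi$, and
\item $\overline A$ meets $\Fix\varphi$ whenever $F$ is bounded on $A$ and $\inf_A(F-F\circ\varphi)=0$.
\end{itemize}
We put $K_\mu:=F^{-1}(\mu)\cap\Fix\varphi$.

\begin{lemma}\label{LemCover}
Let $F$ be bounded from below and let $(\varphi,F)$ satisfy condition (D). Suppose that $\mu_1<\dots<\mu_\ell$ are all the $\mu\leq\lambda$ with $K_\mu\neq\emptyset$, and let $U_i$ be an open neighborhood of $K_{\mu_i}$. Then there are $m_1,\dots,m_\ell\in\NN_0$ with $F^\lambda\subset\bigcup_i\varphi^{-m_i}(U_i)$.
\end{lemma}
\begin{proof}
By condition (D), $F-F\circ\varphi$ has a positive lower bound on each closed subset of $F^\lambda$ without fixed points. We use induction on $\ell$. If $\ell=0$, then $F^\lambda$ is empty, since $F$ would otherwise tend to $-\infty$ along an orbit.

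Let $\ell\geq1$ and $\mu:=\mu_\ell$. Choose $c<\mu$ greater than all other $\mu_i$. Then choose $0<\eps\leq\mu-c$ such that $F-F\circ\varphi\geq2\eps$ on $F^{-1}([c,\lambda])\setminus U_\ell$. The closed set $\{\mu+\eps\leq F\leq\lambda\}$ has no fixed points either, so $\varphi^m(F^\lambda)\subset F^{\mu+\eps}\cap F^\lambda$ for some $m$. If $z\in F^\lambda$ and $\varphi^m(z)\notin U_\ell$, it follows that $\varphi^{m+1}(z)\in F^{\mu-\eps}$. It remains to apply the induction hypothesis to $F^{\mu-\eps}$.
\end{proof}

\begin{theorem}\label{ThmLS}
Let $\varphi\colon Z\to Z$ be homotopic to the identity and let $F$ be a Lyapunov function for $\varphi$ which is bounded from below, such that $(\varphi,F)$ satisfies condition (D). Let $\lambda\in\RR$.
\begin{enumerate}[a)]
\item We have $\nu(F^\lambda)\leq\sum_{\mu\leq\lambda}\nu(K_\mu)$.
\item Assume that $Z$ is metrizable and that $\mu_1<\dots<\mu_\ell$ are all the $\mu\leq\lambda$ with $K_\mu\neq\emptyset$. If $W_1,\dots,W_k$ is an open cover of $Z$ with $\varphi(W_j)\subset W_j$ for all $j$, then
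$$\nu(F^\lambda)\leq\sum_{s=2}^{k+\ell}\ \max_{i+j=s}\nu(K_{\mu_i}\cap\overline{W_j}).$$
\end{enumerate}
\end{theorem}
\begin{proof}
a) If infinitely many $K_\mu$ with $\mu\leq\lambda$ are non-empty, the sum is infinite. Otherwise choose open sets $U_i\supset K_{\mu_i}$ with $\nu(U_i)=\nu(K_{\mu_i})$ and combine Lemma \ref{LemCover} with Lemma \ref{LemNu}.a).

b) Let $O_{ij}$ be an open neighborhood of $K_{\mu_i}\cap\overline{W_j}$ with the same value of $\nu$. Then
$$U_i:=\bigcap_{j=1}^k\big(O_{ij}\cup(Z\setminus\overline{W_j})\big)$$
is an open neighborhood of $K_{\mu_i}$ with $U_i\cap W_j\subset O_{ij}$. By Lemma \ref{LemCover}, $F^\lambda$ is covered by sets $V_i=\varphi^{-m_i}(U_i)$. The invariance of $W_j$ gives $V_i\cap W_j\subset\varphi^{-m_i}(O_{ij})$, so $\nu(V_i\cap W_j)\leq\nu(O_{ij})$. Lemma \ref{LemTwo} finishes the proof.
\end{proof}

\begin{theorem}\label{ThmDiff}
Let $Z$ be a complete smooth Riemannian manifold without boundary, possibly of infinite dimension. Let $F\in C^1(Z)$ be bounded from below and satisfy the Palais-Smale condition. Then
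$$\nu(F^\lambda)\leq\sum_{\mu\leq\lambda}\max\{\nu(C)\mid C\in\C_\mu(F)\}\qquad\forall\lambda\in\RR.$$
\end{theorem}
\begin{proof}
Each $\Crit_\mu F$ is compact, so by Lemma \ref{LemNu}.c) the summand at $\mu$ is $\nu(\Crit_\mu F)$. We use the deformation lemma, see \cite{Palais} and \cite[Theorem II.3.11]{Struwe}: for each $\mu\in\RR$ and each open $U\supset\Crit_\mu F$ there are $\eps>0$ and a map $\varphi$ homotopic to the identity with $\varphi(F^{\mu+\eps}\setminus U)\subset F^{\mu-\eps}$. Choosing $U$ with $\nu(U)=\nu(\Crit_\mu F)$, we get from Lemma \ref{LemNu}.a) that
\begin{equation}\label{EqStep}
\nu(F^{\mu+\eps})\leq\nu(F^{\mu-\eps})+\nu(\Crit_\mu F).
\end{equation}
The assertion holds for $\lambda<\inf F$. Suppose that it fails somewhere and let $\mu$ be the infimum of all $\lambda$ for which it fails. It holds for all $\lambda<\mu$, so by \eqref{EqStep} it also holds on $[\mu,\mu+\eps]$. This is a contradiction.
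\end{proof}

We now show that this inequality is attained. The idea of building a function out of a cover goes back to F. Takens \cite{Takens}.

\begin{theorem}\label{ThmSharp}
Let $Z$ be a closed manifold with $\nu(Z)=k<\infty$. There is a smooth $F\colon Z\to\RR$ with exactly $k$ critical values, such that $\nu(\Crit_\mu F)=1$ for each of them.
\end{theorem}
\begin{proof}
Let $U_1,\dots,U_k$ be an open cover by domains of sections, with a subordinate smooth partition of unity $\rho_1,\dots,\rho_k$. For each non-empty $I\subset\{1,\dots,k-1\}$, the critical values of $(\rho_i)_{i\in I}\colon Z\to\RR^I$ form a compact null set by Sard's theorem. Hence there are numbers $0<a_i<b_i<\frac1k$, for $i<k$, with the following property: at each $z\in Z$, the differentials of those $\rho_i$ with $\rho_i(z)\in[a_i,b_i]$ are linearly independent.

Let $\beta_i\colon\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,a_i]$ and to $0$ on $[b_i,\infty)$, with negative derivative on $(a_i,b_i)$. Put $f_i:=\beta_i\circ\rho_i$ and
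$$F:=f_1+f_1f_2+\dots+f_1f_2\cdots f_{k-1}.$$
Let $z\in Z$. If $f_i(z)=1$ for all $i<k$, then $F(z)=k-1$ and $\rho_k(z)>0$, so $z\in U_k$. Otherwise let $j$ be minimal with $f_j(z)<1$. If $f_j(z)=0$, then $F(z)=j-1$ and $z\in U_j$. If $f_j(z)>0$, then $DF_z$ is a combination of linearly independent differentials $(D\rho_i)_z$ in which $(D\rho_j)_z$ has a non-zero coefficient, so $z$ is not critical.

Thus all critical values lie in $\{0,\dots,k-1\}$, and $\Crit_{j-1}F\subset U_j$. None of these $k$ sets is empty, by Theorem \ref{ThmDiff}.
\end{proof}

\section{Sphere bundles and stable Euler classes}\label{SecSphere}

\emph{In this section, $r\geq2$ and $\xi$ is a Euclidean vector bundle of rank $n\geq2$ over a closed connected manifold $B$. We let $p\colon E=S(\xi)\to B$ be its sphere bundle and $\tau$ the vertical tangent bundle of $E$. Its fiber at $v$ is $v^\perp$, so that $p^*\xi=\tau\oplus\RR$.}\medskip

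We first apply Theorem \ref{ThmLS}.b). The resulting bound was proved directly by Farber and Paul in \cite[Section 4]{FPsphere}.

\begin{prop}\label{PropUpper}
If $\tau^{\oplus k}$ has a nowhere vanishing section, then $\TC_r[p\colon E\to B]\leq r+k-1$.
\end{prop}
\begin{proof}
On $E^r_B$ put $F(v_1,\dots,v_r):=\sum_i\|v_i-v_1\|^2$, and let $\varphi$ replace each $v_i$ by $(2v_i+v_1)/\|2v_i+v_1\|$. This map is homotopic to the identity and does not change $v_1$. Its fixed points are the tuples with $v_i=\pm v_1$ for all $i$, and it strictly decreases $F$ elsewhere. Condition (D) follows by compactness. On $\Fix\varphi$, the function $F$ takes the $r$ values $0,4,\dots,4(r-1)$.

Let $(e_1,\dots,e_k)$ be a unit section of $\tau^{\oplus k}$. The sets $W_j:=\{\|e_j(v_1)\|^2>\frac1{2k}\}$ form a $\varphi$-invariant open cover. Where $e_j(v_1)\neq0$, put $z:=e_j(v_1)/\|e_j(v_1)\|$. Since $z\perp v_1$, the set $\Fix\varphi\cap\overline{W_j}$ lies in the open set on which $z$ is defined and $v_i\neq-z$ for all $i$. There we get a motion planner by moving from $v_i$ to $z$ and on to $v_{i+1}$ along shortest arcs. So each of the $r+k-1$ summands in Theorem \ref{ThmLS}.b) is at most $1$.
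\end{proof}

\begin{remark}
If $n$ is odd, the antipodal map of the fiber has degree $-1$. Each of the $r-1$ positive levels of $\Fix\varphi$ then has subspace complexity at least $2$, and Theorem \ref{ThmLS}.a) gives at best $2r-1$. For $k=2$, part b) gives $r+1$ with the same function.
\end{remark}

For lower bounds we use twisted stable cohomotopy, see \cite[Part II, Section 4]{CJ} and \cite[Section 1]{Crabb}. Let $(Y,A)$ be a compact polyhedral pair and let $\alpha,\beta$ be vector bundles over $Y$. We write $\omega^{\beta-\alpha}(Y,A)$ for the group of stable classes of fiberwise pointed maps $S^\alpha\to S^\beta$ that are constant over $A$. In \cite{Crabb} it is called $\omega^0(Y,A;\alpha-\beta)$. Integers stand for trivial bundles. These groups form a multiplicative cohomology theory with the following standard properties.
\begin{enumerate}[(E1)]
\item The zero section defines the \emph{Euler class} $\gamma(\beta)\in\omega^\beta(Y)$, whose Hurewicz image is the usual Euler class. A nowhere vanishing section $s$ over $A$ determines a lift $\gamma(\beta;s)\in\omega^\beta(Y,A)$, and $\gamma(\beta\oplus\alpha;(s,0))=\gamma(\beta;s)\gamma(\alpha)$.
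\item If $s$ extends to a nowhere vanishing section over $Y$, then $\gamma(\beta;s)=0$. The converse holds if $\dim Y<2(\rk\beta-1)$.
\item Two such sections $s,s'$ over $A$ have a \emph{difference class} $d(s,s')\in\omega^{\beta-1}(A)$, namely the relative Euler class on $A\times([0,1],\{0,1\})$. Its coboundary is $\pm(\gamma(\beta;s)-\gamma(\beta;s'))$.
\item The relative Euler class of the tautological section is the \emph{Thom class} in $\omega^\beta(D(\beta),S(\beta))$. Multiplication by it is an isomorphism $\omega^{*}(Y)\to\omega^{*+\beta}(D(\beta),S(\beta))$ for every twisting $*$.
\end{enumerate}

The next bound is due to Crabb \cite[Section 2]{Crabb} for $r=2$, and a cohomological version for all $r$ is in \cite{FPsphere}. We combine the two arguments.

\begin{prop}\label{PropLower}
If $k\geq0$ and $\gamma(\tau)^k\neq0$, then $\TC_r[p\colon E\to B]\geq r+k$. In particular, this number is always at least $r$.
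\end{prop}
\begin{proof}
Stereographic projection from $v_1$ identifies the fiber of $p$ through $v_1$ with the one-point compactification of $\tau_{v_1}$, sending $v_1$ to $\infty$. So the first coordinate exhibits $E^r_B$ as the $(r-1)$-fold fiber product of $S^\tau\to E$. For $j\geq2$, the coordinate $v_j$ is a section of the pullback of $S^\tau$ and defines a class $u_j\in\omega^\tau(E^r_B)$.

A motion planner deforms this section to the section at infinity, so $u_j$ vanishes on its domain. If there is a cover by $r+k-1$ such domains, we shrink it to a cover by subpolyhedra and conclude that $u_2^{k+1}u_3\cdots u_r=0$.

The maps $S^\tau\to S^{\tau\oplus\tau}$, $x\mapsto(tx,x)$, for $t\in[0,1]$, show that $u_2^2=\gamma(\tau)u_2$. Hence $\gamma(\tau)^ku_2\cdots u_r=0$. But pulling back from $E_B^{j-1}$ to $E_B^j$ and multiplying by $u_j$ is injective. Indeed, it is a Thom isomorphism onto the group relative to the section at infinity, and this relative group is a direct summand of the absolute one. Thus $\gamma(\tau)^k=0$.
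\end{proof}

We need a converse for $k=1$. By \cite[Theorem 2.2]{Crabb}, $\gamma(\tau)=0$ yields a nowhere vanishing section of $\tau$ if $\dim B<n-3$. Tangent bundles are outside this range, so we construct motion planners without such a section.

\begin{prop}\label{PropMin}
Assume that $\tau\cong f^*\beta$, where $f\colon E\to Y$ is a map to a compact polyhedron with $\dim Y\leq3n-6$ and $\gamma(\beta)=0$. Then $\TC_r[p\colon E\to B]=r$.
\end{prop}
\begin{proof}
Consider $\beta\oplus\beta$ over $D(\beta)$, with the section $u\mapsto(u,0)$ over $S(\beta)$. Its relative Euler class is a multiple of $\gamma(\beta)$ by (E1), so it vanishes. We have $\dim D(\beta)\leq4n-7<2(2n-3)$, so the section extends without zeros by (E2). Pulling back to $E$, we obtain a nowhere vanishing fiberwise map
$$(g_1,g_2)\colon D(\tau)\to\tau\oplus\tau\qquad\text{with}\quad(g_1(u),g_2(u))=(u,0)\ \text{ for }\|u\|=1.$$
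On $H:=\{(v,w)\in E^2_B\mid\langle v,w\rangle\leq0\}$ define $G_i(v,w):=g_i(w-\langle v,w\rangle v)\in\tau_v$. Put
$$U_1:=E^2_B\setminus\{(v,w)\in H\mid G_1(v,w)=0\},\qquad U_2:=\{(v,w)\in H\mid G_2(v,w)\neq0\}.$$
If $\langle v,w\rangle=0$, then $G_1=w$ and $G_2=0$. So $U_2$ lies in the interior of $H$, and $\{U_1,U_2\}$ is an open cover of $E^2_B$.

Let $(v,w)\in U_i\cap H$ and let $\vartheta\in[\frac\pi2,\pi]$ be the angle between $v$ and $w$. First follow the arc
$$t\mapsto\cos(t\vartheta)\,v+\sin(t\vartheta)\,\frac{G_i(v,w)}{\|G_i(v,w)\|},\qquad t\in[0,1],$$
to its end point $y$, and then take the shortest arc from $y$ to $w$. The latter is well defined. Indeed, $\langle y,v\rangle=\langle w,v\rangle$, so $y=-w$ would force $\vartheta=\frac\pi2$, and in that case $i=1$ and $y=w$. On $U_1\setminus H$, first follow the shortest arc from $v$ to $w$ and then stay at $w$. The two rules on $U_1$ agree where $\vartheta=\frac\pi2$. Hence both $U_1$ and $U_2$ carry motion planners, and $\TC_2\leq2$.

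For $r>2$ we use induction. Pull back a cover of $E^{r-1}_B$ by $r-1$ domains of motion planners along $(v_1,\dots,v_{r-1})$, and pull back $\{U_1,U_2\}$ along $(v_{r-1},v_r)$. Concatenation gives motion planners on the intersections, so $\TC_r\leq r$ by Lemma \ref{LemTwo}. Equality follows from Proposition \ref{PropLower}.
\end{proof}

Let $a(\xi)\in\omega^0(B)$ be the stable class of $S^\xi\to S^\xi$, $x\mapsto-x$. Since $-1$ is connected to the identity in $SO(2N)$, the bundle $\xi$ is stably symmetric if and only if $a(\xi)=1$. If $\xi\oplus\RR^{2N}$ has a complex structure, then multiplication by $e^{i\pi t}$ shows that this is the case.

\begin{lemma}\label{LemSym}
\begin{enumerate}[a)]
\item The class $\gamma(\tau)\in\omega^{\xi-1}(E)$ lies in the image of $p^*\colon\omega^{\xi-1}(B)\to\omega^{\xi-1}(E)$ if and only if $\xi$ is stably symmetric.
\item If $\xi$ is stably symmetric, then $n$ is even and $w_k(\xi)=0$ for all odd $k$.
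\end{enumerate}
\end{lemma}
\begin{proof}
a) The pair $(D(\xi),E)$ gives an exact sequence
$$\omega^{\xi-1}(B)\xrightarrow{p^*}\omega^{\xi-1}(E)\xrightarrow{\delta}\omega^\xi(D(\xi),E)\cong\omega^0(B).$$
It suffices to show that $\delta\gamma(\tau)=\pm(1-a(\xi))$. The proper fiberwise map $f\colon\xi\to\xi$, $f(x)=(\|x\|-1)x$, is properly homotopic to the identity by a linear homotopy, so it represents $1$. By excision, its class is the sum of the local contributions of the two parts of $f^{-1}(0)$, which are the zero section and $E$.

Near the zero section, $f(x)$ is a positive multiple of $-x$, so the first contribution is $a(\xi)$. In the coordinates $x=(1+t)v$ near $E$, $f(x)$ is a positive multiple of $tv$. The fiberwise map $S^\RR\to S^\xi$, $t\mapsto tv$, over $E$ is the suspension of the zero section of $\tau$ and represents $\gamma(\tau)$. Up to sign, $\delta$ is suspension followed by extension by zero from an open collar. So the second contribution is $\pm\delta\gamma(\tau)$.

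b) Put $\xi':=\xi\oplus\RR^{2N}$, let $L$ be the M\"obius bundle over $\Sp^1$ and let $t:=w_1(L)$. The bundles $\xi'\otimes L$ and $\xi'$ over $B\times\Sp^1$ are the mapping tori of $-1$ and $1$. For large $N$ their sphere bundles are fiber homotopy equivalent, so their Stiefel-Whitney classes agree. As $t^2=0$, we have $w_{k+1}(\xi'\otimes L)=w_{k+1}(\xi)+(n-k)\,w_k(\xi)\,t$. Thus $(n-k)w_k(\xi)=0$ for all $k$. Take first $k=0$ and then $k$ odd.
\end{proof}

\section{The vertical Euler class of a unit tangent bundle}\label{SecEuler}

\emph{From now on, $M$ is a closed connected Riemannian manifold of dimension $n\geq2$. We use the notation of section \ref{SecSphere} with $\xi=TM$ and $E=UM$, and we write $\chi=\chi(M)$ and $\sigma=\sigma(M)$.}\medskip

The aim of this section is the following statement.

\begin{theorem}\label{ThmEuler}
The class $\gamma(\tau)$ vanishes if and only if $M$ satisfies condition (S).
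\end{theorem}

A \emph{$2$-field with finite singularities} is a pair of orthonormal vector fields defined outside a finite set. Its \emph{index} in $\pi_{n-1}(V_2(\RR^n))$ is the sum of the local obstructions to extending it. We quote the following classical results, which are surveyed in \cite{ThomasSurvey}.

\begin{theorem}\label{ThmFields}
Let $M$ be oriented and let $n\geq4$ be even.
\begin{enumerate}[a)]
\item \textup{(\cite{HH}, \cite{Massey})} The integral Stiefel-Whitney class $W_{n-1}(M)$ vanishes. Hence $M$ has a $2$-field with finite singularities.
\item \textup{(\cite{Thomas}, \cite{AD})} Let $n\geq6$. Under a suitable isomorphism $\pi_{n-1}(V_2(\RR^n))\cong\ZZ\oplus\ZZ/2$, the index of any such $2$-field is $(\chi,0)$ if $n\equiv2\bmod4$, and $\big(\chi,\frac12(\chi-(-1)^{n/4}\sigma)\big)$ if $n\equiv0\bmod4$.
\item \textup{(\cite{HH})} Let $n=4$. An almost complex structure on the complement of a disk which induces the orientation has index $\pm\frac14(c_1^2[M]-2\chi-3\sigma)\in\pi_3(\Sp^2)=\ZZ$, where $c_1\in H^2(M;\ZZ)$ extends its first Chern class.
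\end{enumerate}
\end{theorem}

\emph{Until the proof of Theorem \ref{ThmEuler}, let $M$ be oriented and let $n\geq4$ be even.} Choose a $2$-field $(s_1,s_2)$ whose singularities lie in the interior of a closed disk $D\subset M$, and let $M_0$ be the closure of $M\setminus D$. Fix an oriented isometric trivialization $TM|_D\cong D\times\CC^{n/2}$ and let $J$ be multiplication by $i$. By the Poincar\'e-Hopf theorem, $s_1\colon\partial D\to\Sp^{n-1}$ has degree $\chi$.

The fibration $V_2(\RR^n)\to\Sp^{n-1}$ has the section $j(v)=(v,Jv)$, so that
$$\pi_{n-1}(V_2(\RR^n))=\ZZ[j]\oplus\pi_{n-1}(\Sp^{n-2}),\qquad \Ind(s_1,s_2)=\chi\cdot[j]+c$$
for a unique $c\in\pi_{n-1}(\Sp^{n-2})$. Let $\kappa\in\ZZ/2\cong\pi_1^s$ be the stable class of $c$.

The class $c$ has a second description. Put $\zeta:=s_1^\perp=s_1^*\tau$ over $M_0$. Over $\partial D$ this bundle has the unit sections $s_2$ and $Js_1$. After a homotopy, they agree outside a small disk in $\partial D$. Their difference on this disk is $c$, because $(s_1,Js_1)$ represents $\chi\cdot[j]$.

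If $n=4$, we also consider the rank $3$ bundle $\Lambda$ of self-dual skew endomorphisms of $TM$. We normalize its metric so that its unit vectors are the orthogonal complex structures inducing the orientation. Evaluation $K\mapsto Kv$ gives isometries
\begin{equation}\label{EqLambda}
p^*\Lambda\cong\tau\qquad\text{and}\qquad\Lambda|_{M_0}\cong\zeta .
\end{equation}

\begin{lemma}\label{LemKappa}
\begin{enumerate}[a)]
\item If $n=4$, then $\kappa=\frac12(\chi+\sigma)\bmod2$.
\item Let $\chi$ be even. If $n\equiv2\bmod4$, then $\kappa=0$. If $4\mid n$, then $\kappa=0$ if and only if $\chi\equiv\pm\sigma\bmod4$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Under \eqref{EqLambda}, $s_2$ corresponds to an almost complex structure on $M_0$, and $Js_1$ corresponds to the constant structure $J$. So $c$ is the index in Theorem \ref{ThmFields}.c), up to sign. The class $c_1$ is characteristic, hence $c_1^2[M]\equiv\sigma\bmod8$, see \cite[Lemma II.5.2]{MH}. Stabilization $\pi_3(\Sp^2)\to\pi_1^s$ is reduction mod $2$, and the claim follows.

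b) If $4\mid n$, then $\sigma\equiv\chi\bmod 2$ is even, so its sign does not matter modulo $4$. The case $n=4$ follows from a). For $n\geq6$ we have $\pi_{n-1}(\Sp^{n-2})=\pi^s_1$. As $\chi$ is even, $\kappa=0$ if and only if $\Ind(s_1,s_2)$ is divisible by $2$. This property does not depend on a splitting of the group, so it can be read off from Theorem \ref{ThmFields}.b).
\end{proof}

\begin{prop}\label{PropKey}
Let $TM$ be stably symmetric. Then $\gamma(\tau)=0$ if and only if $\chi$ is odd or $\kappa=0$.
\end{prop}
\begin{proof}
For spaces over $M$ abbreviate $h^0:=\omega^{TM-1}$ and $h^{-1}:=\omega^{TM-2}$. The groups $h^0(D)$ and $h^{-1}(D)$ are negative stable stems and vanish. Together with excision, this lets us identify
$$h^0(M)=h^0(M,D)=h^0(M_0,\partial D).$$
Put $E_D:=p^{-1}(D)=D\times\Sp^{n-1}$. The map $s_1\colon(M_0,\partial D)\to(E,E_D)$ induces a commutative diagram with exact upper row:
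$$\begin{array}{ccccc}
h^{-1}(E_D)&\xrightarrow{\ \delta\ }&h^0(E,E_D)&\longrightarrow&h^0(E)\\[2pt]
\big\downarrow{\scriptstyle s_1^*}&&\big\downarrow{\scriptstyle s_1^*}&&\\[2pt]
h^{-1}(\partial D)&\xrightarrow{\ \delta\ }&h^0(M_0,\partial D).&&
\end{array}$$
The composite of $p^*\colon h^0(M,D)\to h^0(E,E_D)$ with the right vertical map is the identity. Both groups on the left are isomorphic to $\omega^{n-2}(\Sp^{n-1})\cong\pi_1^s=\ZZ/2$, carried by the top cell. So the left vertical map is multiplication by the degree $\chi$.

Let $\theta\in h^0(M)$ be the coboundary of the generator of $h^{-1}(\partial D)$. Atiyah duality \cite{Atiyah} gives $\pi_*^s$-linear isomorphisms $\omega^{TN-i}(N,\partial N)\cong\pi_i^s(N_+)$ for compact manifolds $N$, under which coboundaries correspond to the inclusion of $\partial N$. Thus $\theta$ corresponds to $\eta\cdot[\mathrm{pt}]\in\pi_1^s(M_+)$. Mapping $M$ to a point shows that $\theta\neq0$. Moreover, $\gamma(TM)$ corresponds to $\chi\cdot[\mathrm{pt}]\in\pi_0^s(M_+)=\ZZ$, so that
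\begin{equation}\label{EqTheta}
\eta\cdot\gamma(TM)=\chi\theta .
\end{equation}

By the second description of $c$, the difference class $d(s_2,Js_1)\in h^{-1}(\partial D)$ is $\kappa$. Since $s_2$ extends over $M_0$, (E2) and (E3) give
\begin{equation}\label{EqRel}
\gamma(\zeta;Js_1)=\kappa\theta\in h^0(M_0,\partial D).
\end{equation}

So far we have not used that $TM$ is stably symmetric. By Lemma \ref{LemSym}.a), this assumption provides $x\in h^0(M)$ with $p^*x=\gamma(\tau)$. Let $x$ be any such class. The section $v\mapsto Jv$ of $\tau$ over $E_D$ defines a lift $\tilde\gamma\in h^0(E,E_D)$ of $\gamma(\tau)$, and $s_1^*\tilde\gamma=\gamma(\zeta;Js_1)$. By exactness, $\tilde\gamma-p^*x=\delta y$ for some $y\in h^{-1}(E_D)=\ZZ/2$. Applying $s_1^*$ and using \eqref{EqRel}, we find
$$x=(\kappa+\chi y)\,\theta .$$
If $\chi$ is even, then $\kappa\theta$ is the only preimage of $\gamma(\tau)$ under $p^*$. Hence $\gamma(\tau)=0$ if and only if $\kappa=0$. If $\chi$ is odd, then $x$ is a multiple of $\gamma(TM)$ by \eqref{EqTheta}. Since $p^*TM$ has a nowhere vanishing section, $\gamma(\tau)=p^*x=0$.
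\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEuler}]
By Lemma \ref{LemSym}.a), both conditions imply that $TM$ is stably symmetric, so we may assume this. Then $n$ is even and $M$ is orientable by Lemma \ref{LemSym}.b). If $n=2$, then $\tau$ is trivial and both conditions hold. Let $n\geq4$. If $\chi$ is even, combine Proposition \ref{PropKey} with Lemma \ref{LemKappa}.b). If $\chi$ is odd, then $\gamma(\tau)=0$ by Proposition \ref{PropKey}. In this case $4\mid n$ and $\sigma$ is odd, so $\chi\equiv\pm\sigma\bmod4$ and (S) holds as well.
\end{proof}

\section{Sequential parametrized TC of unit tangent bundles}\label{SecUM}

It remains to find the sections required by Proposition \ref{PropUpper}.

\begin{lemma}\label{LemDouble}
\begin{enumerate}[a)]
\item If $n\geq3$, or if $n=2$ and $\chi$ is even, then $\tau\oplus\tau$ has a nowhere vanishing section.
\item If $n=2$ and $\chi$ is odd, then $\gamma(\tau)^2\neq0$, and $\tau^{\oplus3}$ has a nowhere vanishing section.
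\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $n\geq3$. Let $Q\to M$ and $W\to M$ be the bundles of unit vectors and of unitary $2$-frames in $TM\otimes\CC$. A unit section of $\tau\oplus\tau\cong\tau\otimes\CC$ is the same as a lift of the inclusion $\iota\colon E\to Q$ through the fibration $W\to Q$. The fiber $V_2(\CC^n)$ of $W$ is $(2n-4)$-connected and $n\leq2n-3$, so $W\to M$ has a section $(t_1,t_2)$.

If $n$ is odd, then $M$ has a unit vector field $s$. The maps $v\mapsto\cos(t)\,v+i\sin(t)\,s(p(v))$, for $t\in[0,\frac\pi2]$, deform $\iota$ to $(is)\circ p$. The sections $is$ and $t_1$ of the $\Sp^{2n-1}$-bundle $Q$ are homotopic for dimensional reasons. So $\iota$ is homotopic to $t_1\circ p$. The latter lifts to $W$, hence so does $\iota$.

If $n$ is even, let $\Delta\subset E$ be a closed $(2n-1)$-disk and let $E_0$ be the closure of its complement. As $E$ is connected, $E_0$ has the homotopy type of a complex of dimension at most $2n-2$. So the sections $\iota$ and $t_1\circ p$ of $p^*Q$ are homotopic over $E_0$. Lifting this homotopy gives a section $w$ of $p^*W$ over $E_0$ which covers $\iota$ and is homotopic to $(t_1,t_2)\circ p$. In particular, $w|_{\partial\Delta}$ is nullhomotopic in $p^*W|_\Delta\simeq V_2(\CC^n)$. It takes values in the subspace $S(\tau\otimes\CC)|_\Delta\simeq\Sp^{2n-3}$, whose inclusion is equivalent to the fiber inclusion of $V_2(\CC^n)\to\Sp^{2n-1}$. A quaternionic structure on $\CC^n$ gives a section of this fibration, so the fiber inclusion is injective on homotopy groups. Hence $w|_{\partial\Delta}$ is nullhomotopic in $S(\tau\otimes\CC)|_\Delta$, and $w$ extends to a lift of $\iota$ on all of $E$.

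Now let $n=2$. Then $\tau\cong p^*L$ with $L=\det TM$, and $L^{\oplus3}$ has a nowhere vanishing section for dimensional reasons. If $M$ is orientable, then $L$ is trivial and $\chi$ is even. Otherwise $H^2(M;\ZZ)\cong\ZZ/2$ is detected mod $2$, and $c_1(L\otimes\CC)$ reduces to $w_1(M)^2=w_2(M)$. So $L\otimes\CC$ is trivial if and only if $\chi$ is even. The zeroth cohomology of $M$ with orientation-twisted integer coefficients vanishes, so $p^*$ is injective on $H^2(M;\ZZ)$ by the Gysin sequence. For odd $\chi$, the Euler class $p^*c_1(L\otimes\CC)$ of $\tau\oplus\tau$ is therefore non-zero, and so is $\gamma(\tau)^2$.
\end{proof}

\begin{theorem}\label{ThmUM}
For all $r\geq2$,
$$\TC_r[UM\to M]=\begin{cases}r&\text{if $M$ satisfies condition (S)},\\ r+2&\text{if $n=2$ and $\chi$ is odd},\\ r+1&\text{otherwise.}\end{cases}$$
\end{theorem}
\begin{proof}
If $n=2$ and $\chi$ is odd, then the value is $r+2$ by Lemma \ref{LemDouble}.b) and Propositions \ref{PropUpper} and \ref{PropLower}. In all other cases it is at most $r+1$, by Lemma \ref{LemDouble}.a) and Proposition \ref{PropUpper}. If (S) fails, then $\gamma(\tau)\neq0$ by Theorem \ref{ThmEuler}, and the value is at least $r+1$ by Proposition \ref{PropLower}.

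Assume now that (S) holds, so that $n$ is even and $M$ is orientable. If $n=2$, then $\tau$ is trivial and the value is $r$ by Propositions \ref{PropUpper} and \ref{PropLower}. If $n\geq6$, then $\gamma(\tau)=0$ by Theorem \ref{ThmEuler} and $\dim E=2n-1\leq3n-6$. So Proposition \ref{PropMin} applies with $Y=E$.

If $n=4$, orient $M$ so that $\chi+\sigma\equiv0\bmod4$. Then $\kappa=0$ by Lemma \ref{LemKappa}.a). The class $\gamma(\Lambda)$ is the image of $\gamma(\Lambda;J)\in\omega^\Lambda(M,D)=\omega^\Lambda(M_0,\partial D)$. Under \eqref{EqLambda} this relative class becomes $\gamma(\zeta;Js_1)$, which vanishes by \eqref{EqRel}. Since $\tau\cong p^*\Lambda$ and $\dim M=4\leq3n-6$, Proposition \ref{PropMin} applies with $Y=M$ and $\beta=\Lambda$.
\end{proof}

For stably complex manifolds the answer is purely numerical.

\begin{cor}
Let $TM$ be stably complex. Then $\TC_r[UM\to M]=r$ if $n\equiv2\bmod4$, or if $4\mid n$ and $\chi\equiv\pm\sigma\bmod4$. In all other cases the value is $r+1$. In particular, for all $n,r\geq2$,
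$$\TC_r[U\Sp^n\to\Sp^n]=\begin{cases}r&\text{if }n\equiv2\bmod4,\\ r+1&\text{otherwise.}\end{cases}$$
\end{cor}
\begin{proof}
Such a manifold is orientable, and $TM$ is stably symmetric precisely if $n$ is even. Spheres are stably parallelizable, and $\Sp^{4m}$ has $\chi=2$ and $\sigma=0$.
\end{proof}

\begin{example}
Neither part of condition (S) can be omitted.
\begin{enumerate}
\item The stably complex manifolds $\CC P^2\#\overline{\CC P^2}$ and $\CC P^2\#\CC P^2$ have the same mod $2$ cohomology ring and the same Stiefel-Whitney classes. Both have $\chi=4$, and their signatures are $0$ and $2$. Their unit tangent bundles have the values $r$ and $r+1$, respectively.
\item The orientable $6$-manifold $\Sp^1\times SU(3)/SO(3)$ has $w_3\neq0$. Its tangent bundle is not stably symmetric by Lemma \ref{LemSym}.b), so the value is $r+1$.
\end{enumerate}
\end{example}

\end{document}
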